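# Selfdual substitutions with any number of tiles, in any dimension

Claude

*Autonomous unpublished manuscript*

**Abstract.** Berthé, Frettlöh and Sirvent classified the selfdual invertible substitutions on two letters. We remove the restrictions on the number of tiles, on invertibility and on the dimension. We determine exactly which Euclidean cut-and-project substitution tilings are mutually locally derivable (MLD) with a selfdual one, and which linear maps are expansions of selfdual substitutions. In particular, the Penrose tiling is MLD with a selfdual tiling. In dimension one the answer is read off from a continued fraction, and we obtain a sharp bound on the number of letters.

## 1. Introduction

### Previous results

Berthé, Frettlöh and Sirvent [BFS] considered primitive invertible two-letter substitutions of determinant 1. They showed that the usual notions of dual agree for these. They also showed that such a substitution is selfdual exactly when its matrix satisfies $R^{-1}MR=M^{-1}$ for

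$$R=\begin{pmatrix}-1&0\\0&1\end{pmatrix}\quad\text{or}\quad R=\begin{pmatrix}0&-1\\1&0\end{pmatrix}.$$

One of these notions, the star-dual, makes sense in any dimension. It generalises Thurston's Galois dual. Frettlöh [Fr] showed that the star-dual of the Penrose tiling is the Tübingen triangle tiling, and that the Ammann–Beenker tiling is MLD with its star-dual. He gave one necessary and one sufficient condition for selfduality, as first steps towards a classification.

Harriss, Koivusalo and Walton [HKW] have recently characterised the Euclidean cut-and-project sets that are substitutional. I know of no classification of the selfdual ones beyond [BFS].

### Definitions

A *scheme* is a lattice $\Lambda$ in a real vector space $E$, together with a linear map $F$ that satisfies $F\Lambda=\Lambda$ and has no eigenvalue of modulus 1. Write $E=G\oplus H$ and $x=(x_G,x_H)$, where $F$ expands $G$ and contracts $H$. A *tile* is a nonempty compact set that is the closure of its interior. Two sets *overlap* if their interiors meet.

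Throughout, a *substitution* $s$ means a cut-and-project substitution. It consists of finitely many tiles $T_i\subset G$ and $U_i\subset H$, and finite sets $D_{ij}\subset\Lambda$, such that

$$FT_j=\bigcup_i\bigcup_{z\in D_{ij}}(T_i+z_G),\qquad F^{-1}U_i=\bigcup_j\bigcup_{z\in D_{ij}}(U_j-F^{-1}z_H)\tag{1}$$

without overlaps, and such that the boxes $T_i\times U_i+z$, $z\in\Lambda$, form a tiling $\mathcal R$ of $E$.

The last condition says that the positions of the tiles of type $i$ form a cut-and-project set with window $-U_i$. We call the $U_i$ windows too. This class includes all primitive unimodular two-letter substitutions, invertible or not [BFS, §3].

The first equation in (1) is the substitution rule, with *expansion* $F|_G$ and hull $X_s$. The second is the *star-dual* $s^\star$. Up to the change of variable $-F$, this is the definition in [BFS, Fr]. A *word substitution* is one with $\dim G=1$, positive expansion and interval tiles.

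- We call $s$ **selfdual** if a linear isomorphism $\varphi:H\to G$ carries the rule $s^\star$ to the rule $s$, up to relabelling and translating the prototiles.
- We call $s$ **hull-selfdual** if some such $\varphi$ satisfies $\varphi F^{-n}=F^n\varphi$ for some $n\ge1$, and $\varphi X_{s^\star}=X_s$ up to relabelling.

The second notion is weaker, and is the one classified in [BFS]. Our constructions give the strong property, and our obstructions exclude the weak one. Two substitutions are called *MLD* if their hulls are.

The *window ring* $\mathcal B(\mathcal R)$ is generated by the sets $U_i+z_H$ under finite unions, intersections and differences. Each operation is followed by taking the closure of the interior. The ring $\mathcal A(\mathcal R)$ is generated in the same way by the sets $T_i+z_G$.

A *reversor* is a map $R\in GL(\Lambda)$ with $RF^nR^{-1}=F^{-n}$ for some $n\geq1$. It interchanges $G$ and $H$. An *exchange* is an affine map $\rho(x)=Rx+t$, with $R$ a reversor, that has finite order on the torus $E/\Lambda$.

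### New results

**Theorem A (classification).** Let $s$ be a substitution with box tiling $\mathcal R$. Then $s$ is hull-selfdual if and only if $\rho\mathcal R=\mathcal R$ for some exchange $\rho$. Moreover, the following are equivalent.

1. $s$ is MLD with a selfdual substitution whose expansion is a power of $F|_G$.
2. $s$ is MLD with a hull-selfdual substitution whose expansion has a positive power in common with $F|_G$.
3. Some exchange $\rho$ satisfies $\mathcal B(\rho^2\mathcal R)=\mathcal B(\mathcal R)$.

If $RFR^{-1}=F^{-1}$ for an involution $R\in GL(\Lambda)$, then *every* substitution on the scheme is MLD with a selfdual one having the same expansion.

The main tool says that, on a fixed scheme, the MLD classes of a substitution and of its dual can be prescribed independently.

**Theorem B (independence).** Let $s,s'$ be substitutions on the same scheme. There is a substitution on that scheme which is MLD with $s$ and whose dual is MLD with $s'^\star$.

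**Corollary C.**

1. An expanding linear map $Q$ of $\mathbb R^d$ is the expansion of a selfdual substitution if and only if $Q+Q^{-1}$ is similar to an integer matrix.
2. Let the expansion of $s$ be a scalar $\lambda$, a quadratic unit such that $\mathcal O=\mathbb Z[\lambda]$ is the maximal order. Write $\Lambda\cong\mathcal O^{r-1}\oplus\mathfrak a$ with $\mathfrak a$ an ideal. If $\mathfrak a$ can be chosen Galois invariant, then $s$ is MLD with a selfdual substitution of expansion $\lambda^2$. If $\mathfrak a^2$ is not principal, then conditions 1–3 of Theorem A fail.

Let $\tau$ be the golden ratio. The rings $\mathbb Z[\tau]$, $\mathbb Z[\sqrt2]$ and $\mathbb Z[\sqrt3]$ are principal. So in every dimension, every substitution with inflation factor $\tau$, $\tau^2$, $1+\sqrt2$ or $2+\sqrt3$ is MLD with a selfdual one. This covers the Penrose, Tübingen triangle and Ammann–Beenker tilings; see [BG, Fr] for their cut-and-project descriptions.

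Now let $\dim G=1$. Selfduality forces $\dim H=1$, and then $\Lambda_G$ is proportional to $\mathbb Z+\mathbb Z\alpha$ with $\alpha$ quadratic. Repeat the period of the continued fraction of $\alpha$ to obtain a sequence $(a_n)_{n\in\mathbb Z}$. It is *symmetric about the term $a_j$* if $a_{2j-n}=a_n$ for all $n$. It is *symmetric about a gap* if, for some $j$, $a_{2j+1-n}=a_n$ for all $n$.

**Theorem D (dimension one).** Let $\dim G=\dim H=1$.

1. $s$ is MLD with a selfdual substitution if and only if either $(a_n)$ is symmetric about a term, or $(a_n)$ is symmetric about a gap and $s$ is MLD with its mirror image.
2. In that case, $s$ is MLD with a selfdual *word* substitution if and only if its windows are finite unions of intervals. Let their endpoints form $k$ classes modulo $\Lambda_H$, and let $m$ be the least possible number of letters. Then $m\ge2k$. Equality holds if $(a_n)$ is symmetric about a term $a_j$ that is even.
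3. If $k=1$, the mirror condition is automatic. Then $m=2$ if $(a_n)$ is symmetric about an even term or a gap, and $m=3$ if it is symmetric only about odd terms.

The same statements hold with "hull-selfdual" in place of "selfdual".

The two matrix families of [BFS] are the two cases with $k=1$ and $m=2$. The odd case cannot occur on two letters.

## 2. Box tilings and their rings

This section is largely standard, but we include proofs. The link between dual substitutions and Markov partitions is classical. Lemma 2 is the criterion of [BSJ]. Lemma 3(b) is a form of recognisability [So, HKW]. The proof of Lemma 3(c) uses the radius-contraction idea of [HP].

Choose norms in which $F^{-1}|_G$ and $F|_H$ have norm at most $\theta<1$. Hyperbolicity implies that both projections are injective on $\mathbb Q\Lambda$, and that $\Lambda_G$ and $\Lambda_H$ are dense. Hence, for a nonempty open $V\subset H$, the set $\{z_G:z\in\Lambda,\ z_H\in V\}$ is relatively dense in $G$. Its differences generate $\Lambda_G$, because every element of $\Lambda_H$ is a sum of arbitrarily small ones.

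Consider a locally finite $\Lambda$-periodic tiling of $E$ by boxes $B=B_G\times B_H$ whose sides are tiles. Label each box by its $\Lambda$-orbit. Call the tiling *Markov* if

$$FB\text{ overlaps }C\quad\Longrightarrow\quad C_G\subset FB_G\ \text{ and }\ FB_H\subset C_H.\tag{2}$$

The box tiling of a substitution is Markov, since by (1) the boxes overlapping $F(T_j\times U_j)$ are exactly the $T_i\times U_i+z$ with $z\in D_{ij}$. Conversely, for a Markov tiling, this description defines sets $D_{ij}$ that satisfy (1).

We therefore identify substitutions with Markov tilings. Duality interchanges $G$ with $H$ and $F$ with $F^{-1}$, so each statement below has a dual version.

Call $y\in H$ *generic* if it lies on the boundary of no $F^nB_H$ with $n\in\mathbb Z$ and $B\in\mathcal R$. Generic points are dense by Baire's theorem. On them, the ring operations are the ordinary set operations.

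For generic $y$, the $G$-sides of the *slice* $\mathcal R_y=\{B:y\in B_H\}$ tile $G$. For open $K\subset G$, write $y\equiv_Ky'$ if every box of $\mathcal R_y$ whose $G$-side meets $K$ belongs to $\mathcal R_{y'}$. This relation is symmetric, since both slices give tilings.

A *patch* is a finite nonempty set $P$ of boxes whose $H$-sides have a common interior point. Let $V_P\in\mathcal B(\mathcal R)$ be the closure of the set of these points.

The boxes overlapping $F^nB$ form a patch, which gives the $n$th iterate of the substitution on $B_G$. Conversely, let $P$ be a patch. By relative density, for all large $n$ some lattice translate of $F^nB$ has its $H$-side inside $V_P$ and its $G$-side covering those of $P$. Thus $s$ is primitive, and $X_s$ consists of the tilings whose finite parts are translates of the $G$-sides of patches.

After a translation, any $\mathcal T\in X_s$ can therefore be regarded as a set of boxes all of whose finite nonempty subsets are patches. By compactness there is a point $y\in\bigcap_{P\subset\mathcal T}V_P$, which we call a *height* of $\mathcal T$.

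**Lemma 1.** For every patch $P$, the closure of $\{y-z_H:z\in\Lambda,\ P+z\subset\mathcal T\}$ is $V_P$.

*Proof.* The inclusion in $V_P$ follows from the choice of $y$. For the converse, suppose $y\in\operatorname{int}B_H$. The side $B_G$ overlaps $C_G$ for some $C\in\mathcal T$, and $y\in C_H$. So $B$ overlaps $C$, and $B=C\in\mathcal T$. Hence $P+z\subset\mathcal T$ whenever $y-z_H$ is interior to all $H$-sides of $P$. These points are dense in $V_P$. ∎

In particular, the return vectors of any patch generate $\Lambda_G$. So $\Lambda_G$ is an MLD invariant. Together with the expansion, it determines the scheme.

**Lemma 2.** Markov tilings $\mathcal R,\mathcal R'$ on the same scheme give MLD substitutions if and only if $\mathcal B(\mathcal R')$ is a translate of $\mathcal B(\mathcal R)$.

*Proof.* Translating a box tiling does not change its hull. If the rings are equal, then $B'+z\in\mathcal R'_y$ is a fixed Boolean combination of finitely many statements $B+z\in\mathcal R_y$, and conversely. These are local derivations.

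Now let $\mathcal T,\mathcal T'$ be MLD, with heights $y,y'$, and fix $B'\in\mathcal R'$. Whether $B'+z\in\mathcal T'$ depends only on the patch of $\mathcal T-z$ over a fixed ball. When it does hold, $z_H$ lies in a fixed bounded set, so only finitely many such patches $P$ occur. Thus

$$\{z:B'+z\in\mathcal T'\}=\bigcup_P\{z:P+z\subset\mathcal T\}.$$

Lemma 1 gives $B'_H+y-y'=\bigcup_PV_P\in\mathcal B(\mathcal R)$. Interchanging the two tilings gives the reverse inclusion of rings. ∎

**Lemma 3.** Let $\mathcal B=\mathcal B(\mathcal R)$.

- (a) Every point of $H$ has arbitrarily small neighbourhoods in $\mathcal B$.
- (b) $F\mathcal B=\mathcal B$.
- (c) If $\mathcal B+h=\mathcal B$, then $h\in\mathbb Q\Lambda_H$.

*Proof.* (a) Any $y$ is interior to some $H$-side $U$. Let $v\in U$ with $v\neq y$. Since $U$ is bounded, $U+y-v\not\subset U$. By density, some $\Lambda_H$-translate of $U$ therefore contains $v$ in its interior and misses $y$. Finitely many such translates cover the part of $U$ outside a given open ball about $y$. Remove them from $U$.

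(b) Equation (1) gives $F^{-1}\mathcal B\subset\mathcal B$. It remains to show that $FD_H\in\mathcal B$ for each box $D$.

Say that boxes $B,B'$ *merge at time $n$* if the following holds: whenever a box $C$ overlaps $F^nB$, a box $C'$ overlaps $F^nB'$, and $C_G$ overlaps $C'_G$, we have $C=C'$. This property persists at later times. There are finitely many intersecting pairs of boxes modulo $\Lambda$. So we can fix $n\geq1$ such that every intersecting pair merging at time $n$ already merges at time $n-1$.

Fix a generic $u\in FD_G$. Let $K$ be an open ball containing all $G$-sides of $F^n\mathcal R$ that contain $u$. Let $\varepsilon>0$ be smaller than the distance between any two disjoint boxes of $F^n\mathcal R$. We claim that, for generic $y,y'$,

$$y\in FD_H,\quad |y-y'|<\varepsilon,\quad y\equiv_Ky'\quad\Longrightarrow\quad y'\in FD_H.$$

Let $(u,y)\in F^nB$ and $(u,y')\in F^nB'$. Then $B$ and $B'$ intersect. They merge at time $n$ because $y\equiv_Ky'$, so they merge at time $n-1$. Hence $F^{-1}(u,y)$ and $F^{-1}(u,y')$ lie in the same box, namely $D$. This proves the claim.

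By (a), cover $FD_H$ by finitely many members of $\mathcal B$ of diameter less than $\varepsilon$. Add the $H$-sides of the finitely many boxes meeting $K\times FD_H$. By the claim, $FD_H$ is a union of atoms of this finite family.

(c) Say that a set has *range $r$* if it is built by ring operations from sets $U_j+z_H$ with $|z_G|\le r$. By (b), all the sets $F^{\pm1}U_j$ have some range $c$.

If all $U_j+h$ have range $r$, then all $FU_j+h$ have range $r+c$. Hence all $U_j+F^{-1}h$ have range $\theta(r+c)+c$. By iteration, the sets $U_1+F^{-n}h$, $n\ge0$, have a common range $r_0$.

Each of these sets meets some $U_j+z_H$ with $|z_G|\le r_0$. After subtracting $z_H$, it has range $2r_0$ and lies in a fixed bounded region. Only finitely many generators with $|z_G|\le2r_0$ meet that region. So two of our sets agree modulo $\Lambda_H$, which gives $(F^{-n}-F^{-n'})h\in\Lambda_H$ with $n\ne n'$. Since $F^{-n}-F^{-n'}$ is invertible on $\mathbb Q\Lambda$, the result follows. ∎

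**Lemma 4.** The substitution $s$ is hull-selfdual if and only if $\rho\mathcal R=\mathcal R$ for some exchange $\rho$. If in addition $\rho F\rho^{-1}=F^{-1}$ on $E/\Lambda$, then $s$ is selfdual.

*Proof.* Suppose $\rho\mathcal R=\mathcal R$, and put $\varphi=R|_H$. Then $\rho$ permutes the labels and maps dual slices to slices, so $\varphi X_{s^\star}=X_s$.

The rule $s^\star$ dissects $F^{-1}B_H$ into the $H$-sides of the boxes overlapping $F^{-1}B$. Under the additional hypothesis, $\rho$ maps these boxes to those overlapping a lattice translate of $F\rho B$. So $\varphi$ carries $s^\star$ to $s$.

Conversely, suppose $s$ is hull-selfdual via $\varphi$. Comparing return vectors gives $\varphi\Lambda_H=\Lambda_G$. Define $R\in GL(\Lambda)$ by $(Rz)_G=\varphi z_H$. Then $RF^{-n}=F^nR$, so $R$ is a reversor, and $R|_H=\varphi$. Thus $R\mathcal R$ and $\mathcal R$ have the same hull, up to relabelling.

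Take a tiling $\mathcal T$ in this hull, regarded as a set of boxes of $\mathcal R$. Choose $t_G$ so that $\mathcal T$ also consists of $G$-sides of boxes of $R\mathcal R+t$. Choose $t_H$ so that its two heights agree. Lemma 1, applied to single boxes, shows that the two boxes giving any one tile of $\mathcal T$ have the same $H$-side. Hence $\rho(x)=Rx+t$ preserves $\mathcal R$.

Some power of $\rho$, followed by a lattice translation, preserves a box. Its linear part then has bounded powers and preserves $\Lambda$, so it has finite order. A translation preserving a box is trivial. Hence $\rho$ has finite order on $E/\Lambda$. ∎

## 3. Proof of Theorem B

By Lemma 2 and its dual, it suffices to prove the next proposition. The construction is suggested by Putnam's fibre products of Smale spaces [Pu], but uses none of that theory.

**Proposition 5.** Let $\mathcal R,\mathcal R'$ be Markov tilings for $F$. Put $\mathcal B=\mathcal B(\mathcal R)$ and $\mathcal A=\mathcal A(\mathcal R')$. There is a Markov tiling $\mathcal S$ for $F$ with $\mathcal B(\mathcal S)=\mathcal B$ and $\mathcal A(\mathcal S)=\mathcal A$.

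Suppose also that an exchange $\rho$ preserves the family $\{I\times J:I\in\mathcal A,\ J\in\mathcal B\}$, and that $\rho F\rho^{-1}=F^{-1}$ on $E/\Lambda$. Then $\mathcal S$ can be chosen $\rho$-invariant.

*Proof.* We consider only points $(u,y)$ with $u$ generic for $\mathcal R'$ and $y$ generic for $\mathcal R$. The relation $y\equiv_Ky'$, for $K\subset G$, refers to $\mathcal R$. The dual relation $u\equiv_Ku'$, for $K\subset H$, refers to $\mathcal R'$. Write $K(\cdot,r)$ for open balls.

*Step 1: agreement spreads.* We claim that

$$y\equiv_Ky'\ \Rightarrow\ Fy\equiv_{FK}Fy',\qquad u\equiv_Ku'\ \Rightarrow\ F^{-1}u\equiv_{F^{-1}K}F^{-1}u'.\tag{3}$$

Let $C\in\mathcal R_{Fy}$, with $C_G$ meeting $FK$. Then $C$ overlaps $FB$ for some $B\in\mathcal R_y$ whose $G$-side meets $K$. So $y'\in B_H$, and $Fy'\in C_H$ by (2). The second implication is dual.

*Step 2: a periodic cover.* Choose a $\Lambda$-periodic family $\mathcal F$, with finitely many orbits, of boxes $I\times J$ with $I\in\mathcal A$ and $J\in\mathcal B$. Require that it contain:

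- for each $B\in\mathcal R$, a box $I\times B_H$ where $I$ contains the 1-neighbourhood of $B_G$;
- for each $B'\in\mathcal R'$, a box $B'_G\times J$ where $J$ contains the 1-neighbourhood of $B'_H$.

If $\rho$ is given, add all images under powers of $\rho$. There are still finitely many orbits.

Write $x\sim x'$ if $x$ and $x'$ lie in the same members of $\mathcal F$. By construction,

$$(u,y)\sim(u',y')\quad\Longrightarrow\quad y\equiv_{K(u,1)}y'\ \text{ and }\ u\equiv_{K(y',1)}u'.\tag{4}$$

For $I\times J\in\mathcal F$, the set $J$ is built from the $H$-sides of finitely many boxes of $\mathcal R$. By periodicity, these boxes can be chosen with $G$-sides at uniformly bounded distance from all points of $I$. The dual statement holds for $I$. So there is an $r$ such that

$$y\equiv_{K(u,r)}y'\ \Rightarrow\ (u,y)\sim(u,y'),\qquad u\equiv_{K(y',r)}u'\ \Rightarrow\ (u,y')\sim(u',y').\tag{5}$$

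*Step 3: refinement.* Choose $N\geq1$ with $\theta^{-N}\ge r$. Write $x\approx x'$ if $F^jx\sim F^jx'$ for all $|j|\le N$. Suppose $x=(u,y)\approx x'=(u',y')$, and put $w=(u,y')$.

Apply (4) at time $-N$, and then (3). For every $j\ge0$ this gives $F^jy\equiv_{K(F^ju,r)}F^jy'$. Hence $F^jw\sim F^jx$ by (5). Starting instead at time $N$, the dual argument gives $F^jw\sim F^jx'$ for every $j\le0$.

Since $x\approx x'$, the first conclusion extends to all $j\ge-N$ and the second to all $j\le N$. Therefore

$$w\approx x,\qquad Fw\approx Fx,\qquad F^{-1}w\approx F^{-1}x'.\tag{6}$$

*Step 4: the tiling.* The $\approx$-classes are the atoms of the locally finite periodic cover $\bigcup_{|j|\le N}F^j\mathcal F$. By Lemma 3(b), the boxes of this cover have sides in $\mathcal A$ and $\mathcal B$. So each class consists of the generic points of a finite union of boxes with such sides.

By the first relation in (6), each class is a product set. Hence the closures of the classes form a periodic tiling $\mathcal S$ by boxes with sides in $\mathcal A$ and $\mathcal B$. If $\rho$ is given, then $\rho F^j\mathcal F=F^{-j}\mathcal F$, so $\rho\mathcal S=\mathcal S$.

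Let $B,C\in\mathcal S$ with $FB$ overlapping $C$, and take a generic $x\in B\cap F^{-1}C$. The second relation in (6), with $x'$ ranging over $B$, gives $FB_H\subset C_H$. The third, applied to the pairs $(x'',Fx)$ with $x''\in C$, gives $F^{-1}C_G\subset B_G$. So $\mathcal S$ is Markov.

Finally, let $B\in\mathcal R$ and fix a generic $u\in B_G$. By (4), each class meeting $\{u\}\times B_H$ has its $H$-side inside $B_H$. Thus $B_H$ is a finite union of $H$-sides of $\mathcal S$, and $\mathcal B(\mathcal S)=\mathcal B$. Dually, $\mathcal A(\mathcal S)=\mathcal A$. ∎

## 4. Proofs of Theorem A and Corollary C

**Proof of Theorem A.** The first assertion is Lemma 4, and 1 ⇒ 2 is clear. Put $\mathcal B=\mathcal B(\mathcal R)$.

*2 ⇒ 3.* After passing to powers, the two substitutions have the same scheme, by the remark after Lemma 1. By Lemma 4, the box tiling $\mathcal S$ of the hull-selfdual one is preserved by an exchange. By Lemma 2, some translate $\mathcal S+h$ has window ring $\mathcal B$. Conjugating the exchange by this translation gives an exchange $\rho$ that preserves $\mathcal S+h$. The map induced by $\rho^2$ on $H$ then preserves $\mathcal B$.

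*3 ⇒ 1.* Let $\rho(x)=Rx+t$. Replace $F$ by a power so that $RFR^{-1}=F^{-1}$. We first show that $t$ can be taken in $\mathbb Q\Lambda$.

The hypothesis reads $R^2\mathcal B+h=\mathcal B$, where $h=((1+R)t)_H$. Apply $F$, which commutes with $R^2$ and preserves $\mathcal B$. This gives $R^2\mathcal B+Fh=\mathcal B$, so $\mathcal B+(F-1)h=\mathcal B$. By Lemma 3(c), $h=c_H$ for some $c\in\mathbb Q\Lambda$.

Choose $n\geq1$ such that $\rho^{2n}$ is a lattice translation, and put $P=\frac1n\sum_{j=0}^{n-1}R^{2j}$. The map $P$ preserves $G$, $H$ and $\mathbb Q\Lambda$. Also $nP(1+R)t=\rho^{2n}(0)\in\Lambda$. The rational vectors $P(1+R)t$ and $Pc$ have the same $H$-component, so they are equal.

It follows that $R$ fixes $Pc$, so $Pc=(1+R)Pc/2$. Moreover $c-Pc\in(1-R^2)\mathbb Q\Lambda$. Hence $c=(1+R)t'$ for some $t'\in\mathbb Q\Lambda$. Replacing $t$ by $t'$ gives an exchange whose square acts on $H$ as before.

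Now replace $F$ by a power that fixes $t$ modulo $\Lambda$. Then $\rho F\rho^{-1}=F^{-1}$ on the torus, so $\mathcal R'=\rho\mathcal R$ is Markov for $F$. The map $\rho$ carries $\mathcal B$ to $\mathcal A=\mathcal A(\mathcal R')$. It carries $\mathcal A$ to $\mathcal B(\rho^2\mathcal R)=\mathcal B$.

Proposition 5 gives a $\rho$-invariant Markov tiling with window ring $\mathcal B$. Its substitution is selfdual by Lemma 4, and MLD with $s$ by Lemma 2.

If $R$ is an involution reversing $F$, take $\rho=R$. No passage to a power is then needed. ∎

The new prototiles are affine images of members of $\mathcal B$. So if the windows of $s$ are polytopal, the selfdual tiles are finite unions of polytopes.

**Proof of Corollary C.** (1) Put $N=Q+Q^{-1}$. If $Q$ is the expansion of a selfdual substitution, then $F$ is similar to $Q\oplus Q^{-1}$. So $N\oplus N$ is similar to the integer matrix $F+F^{-1}$. The invariant factors of $N\oplus N$ are those of $N$, each taken twice. Hence those of $N$ lie in $\mathbb Z[x]$, and $N$ is similar to a direct sum of integer companion matrices.

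Conversely, suppose $N$ is an integer matrix. Take $\Lambda=\mathbb Z^{2d}$ and $F(x,x')=(Nx-x',x)$. Then $F$ acts as $Q$ on $G=\{(Qv,v)\}$ and as $Q^{-1}$ on $H=\{(v,Qv)\}$. The involution $(x,x')\mapsto(x',x)$ reverses $F$.

Every hyperbolic toral automorphism has Markov partitions into arbitrarily small rectangles, each the closure of its interior [Bo, Ch. 3]. Such a partition lifts to a Markov tiling. Now apply the last assertion of Theorem A.

(2) The map $F$ acts on $\Lambda$ as multiplication by $\lambda$. If $\mathfrak a$ is Galois invariant, coordinatewise conjugation is an involution reversing $F^2$, and Theorem A applies.

Conversely, any reversor conjugates some $\lambda^{2n}$ to its Galois conjugate $\lambda^{-2n}$, so it is Galois semilinear. The Steinitz class $[\mathfrak a]$ then equals its conjugate $[\mathfrak a]^{-1}$. So $\mathfrak a^2$ is principal. ∎

## 5. Proof of Theorem D

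Replacing $F$ by $F^2$ if necessary, assume $F=\operatorname{diag}(\lambda,\lambda^{-1})$ with $\lambda>1$. Call $G$ horizontal and $H$ vertical. The reversors are exactly the elements of $GL(\Lambda)$ that interchange the two axes.

The expansion of any substitution MLD with $s$ is a unit of the multiplier ring of $\Lambda_G$. By Dirichlet's unit theorem it shares a power with $\lambda$. So the restriction on expansions in Theorem A(2) is automatic.

### 5.1 Reversors, and part 1

The following description of reversors is essentially known; compare [BR, SW]. Call $z\in\Lambda\setminus\{0\}$ *minimal* if no nonzero lattice point has both coordinates smaller in absolute value. We use the classical geometric theory of continued fractions [Ca]:

- the minimal points are $\pm e_n$, $n\in\mathbb Z$, with $0<(e_n)_G<(e_{n+1})_G$;
- consecutive $e_n$ form a basis of $\Lambda$;
- $e_{n+1}=e_{n-1}+a_ne_n$, where $(a_n)$ is our sequence, up to shift and reversal.

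A reversor permutes the minimal points and reverses their order. So $Re_n=\epsilon_ne_{\nu-n}$ for some $\nu$ and signs $\epsilon_n$. The recurrence then forces $a_{\nu-n}=a_n$ and $\epsilon_{n+1}=-\epsilon_n$.

Conversely, if $a_{\nu-n}=a_n$ for all $n$, then $Re_n=(-1)^ne_{\nu-n}$ defines an element of $GL(\Lambda)$. It interchanges the axes, since these are the limiting directions of $e_n$ as $n\to\pm\infty$.

We have $R^2=(-1)^\nu$. If $\nu=2j$, then $R=\pm\left(\begin{smallmatrix}1&a_j\\0&-1\end{smallmatrix}\right)$ in the basis $e_j,e_{j+1}$. In suitable lattice coordinates the three types are therefore as follows.

| Symmetry about | $R(x_1,x_2)$ |
|---|---|
| an even term | $(x_1,-x_2)$ |
| an odd term | $(x_2,x_1)$ |
| a gap | $(-x_2,x_1)$ |

In the first two cases $R$ is an involution, so condition 3 of Theorem A holds.

In the third case every map $\rho(x)=Rx+t$ has order 4. Its square acts on $H$ by $y\mapsto h-y$, and $h$ is arbitrary because $1+R$ is invertible. So condition 3 says that $-\mathcal B$ is a translate of $\mathcal B$. By Lemma 2, this is the mirror condition. Part 1 follows.

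### 5.2 Word substitutions

A hull-selfdual word substitution has interval windows. By Lemma 2, every substitution MLD with it has windows that are finite unions of intervals.

Assume now that $s$ has such windows. Let $\Sigma$ be the set of endpoints of all $H$-sides of $\mathcal R$. We claim that $\mathcal B$ consists of all finite unions of intervals with endpoints in $\Sigma$.

Let $e<e'$ lie in $\Sigma$. By Lemma 3(a), each point of $[e,e']$ has a small neighbourhood $V\in\mathcal B$ whose part in $[e,e']$ belongs to $\mathcal B$. For an interior point this part is $V$. For an endpoint it is $V\cap U$ or $V\setminus U$, where $U$ is an $H$-side with that endpoint. Compactness gives $[e,e']\in\mathcal B$, which proves the claim.

So the MLD class is determined by $\Sigma$ up to translation. If $k=1$, then $\Sigma$ is a coset of $\Lambda_H$, and the mirror condition holds.

Suppose the condition of part 1 holds. Take the $\rho$-invariant tiling from the proof of Theorem A, and split its boxes into connected components. This preserves (2), the window ring and $\rho$-invariance. The result is a selfdual word substitution MLD with $s$.

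### 5.3 Lower bounds

Consider a periodic tiling by $m$ orbits of rectangles. Horizontal and vertical lines inject into the torus, so maximal segments of the edge graph are bounded. Modulo $\Lambda$, let $n_h$ and $n_v$ count the maximal horizontal and vertical segments, and let $n_\times$ count the crossings.

Each end of a maximal segment is a T-junction and accounts for two corners of rectangles. Each crossing accounts for four. There are no other corners, so

$$m=n_h+n_v+n_\times.\tag{7}$$

For a hull-selfdual word substitution MLD with $s$, each of the $k$ endpoint classes requires a horizontal segment, so $n_h\ge k$. Lemma 4 gives an exchange $\rho$ preserving the tiling, so $n_v=n_h$. Hence $m\ge2k$.

Suppose that $m=2$ and that $(a_n)$ is symmetric only about odd terms. Then $n_h=1$, $n_\times=0$, and $\rho(x_1,x_2)=(x_2+t_1,x_1+t_2)$ in lattice coordinates. The translation $\rho^2$ preserves the unique horizontal segment in the torus, so $t_1+t_2\in\mathbb Z$. After composing with a lattice translation, $\rho$ therefore fixes a line pointwise.

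This line meets the edge graph. At a point where it does, $\rho$ interchanges the horizontal and vertical edges, so there are equally many of each. The point is thus a crossing, a contradiction. Hence $m\ge3$ in this case.

### 5.4 Constructions with $2k$ letters

We use the standard boundary criterion for Markov partitions; compare [Ad].

> **(M)** A periodic rectangle tiling is Markov if $F$ maps the union of its vertical edges into itself, and $F^{-1}$ does the same for its horizontal edges.

Indeed, suppose $FB$ overlaps $C$. The vertical edges of $FB$ miss $\operatorname{int}C$, and the horizontal edges of $C$ miss $\operatorname{int}FB$. This gives (2).

By Lemma 3(b), $F$ permutes the $k$ classes of $\Sigma$, so $\Sigma\subset\mathbb Q\Lambda_H$. These classes thus correspond to a set $S$ of $k$ rational points of the torus.

**Lemma 6.** Let $\rho(x)=Rx+t$ be an exchange with $t\in\mathbb Q\Lambda$, $\rho^2S=S$ and $\rho S\cap S=\emptyset$. Suppose that $R^2=-1$, or that $\rho$ is a fixed-point-free involution of the torus. Then $s$ is MLD with a selfdual word substitution on $2k$ letters.

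*Proof.* We grow segments until they collide, as in a motorcycle graph [EE]. Call the images of horizontal and vertical lines in the torus *leaves*. Each leaf contains at most one rational point, and each half-leaf is dense.

Draw horizontal segments of a common small length centred at the points of $S$, together with their vertical images under $\rho$. Choose the length so that the segments are disjoint. By avoiding countably many lengths, arrange also that no end lies on a perpendicular leaf through $S\cup\rho S$. Parallel segments lie on different leaves, so they can never meet.

Choose a free end. Prolong it, together with its images under the powers of $\rho$, until a moving end first touches a perpendicular segment. This happens by density. By symmetry, all moving ends touch at the same moment.

The point touched is not an end of the perpendicular segment, for the following reasons.

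- It is not a stationary free end, by the choice of length.
- It is not an end stopped earlier, since such an end is interior to a segment parallel to the moving one.
- It is not a moving end, since it would then be fixed by $\rho$. Fixed points occur only if $R^2=-1$, and they are then rational. But the only rational point on the leaf is the original centre.

Repeat until no end is free. We obtain a $\rho$-invariant graph of $2k$ segments, all of whose vertices are T-junctions.

Its lift cuts $E$ into rectangles. To see this, take a maximal open axis-parallel rectangle in the complement, containing a given point. It is bounded, by density of half-leaves. By maximality, the interior of each of its sides meets the graph, and hence meets a segment running along that side. This segment cannot end in the interior of the side, since a perpendicular segment would then enter the rectangle. So the whole boundary lies in the graph.

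By (7), there are $2k$ orbits of rectangles. Replace $F$ by a power that fixes $t$ and all points of $S\cup\rho S$ on the torus. Each segment contains such a fixed point, so (M) holds. The substitution is selfdual by Lemma 4. Its set of window endpoints is $\Sigma$, so it is MLD with $s$. ∎

For symmetry about an even term, take $\rho(x_1,x_2)=(x_1+\frac12,\ q-x_2)$. This is a fixed-point-free involution of the torus. For all but finitely many $q\in\mathbb Q/\mathbb Z$ we have $\rho S\cap S=\emptyset$. Hence $m=2k$, which completes part 2.

For symmetry about a gap with $k=1$, we may translate $\Sigma$ and assume $S=\{0\}$. Then $\rho(x_1,x_2)=(\frac12-x_2,\ \frac12+x_1)$ satisfies the hypotheses of Lemma 6. Hence $m=2$.

### 5.5 Three letters in the odd case

Choose coordinates along $G$ and $H$ in which $R(u,y)=(y,u)$. Since $R$ is of the odd type, $\Lambda$ is generated by vectors $(\beta,\beta)$, $(\gamma,-\gamma)$ and half their sum, where $\beta,\gamma>0$. We have $\beta\ne\gamma$ because $\Lambda\cap G=0$. Replacing $y$ by $-y$ and $R$ by $-R$ if necessary, assume $\beta<\gamma$.

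Put $p=(\gamma+\beta)/2$ and $q=(\gamma-\beta)/2$. Then $\Lambda$ has basis $(p,-q),(-q,p)$. Consider the rectangles

$$a=[0,\beta]^2,\qquad b=[\beta,p]\times[0,\beta],\qquad c=[0,\beta]\times[\beta,p].$$

Their union is a square of side $p$ with a corner square of side $q$ removed. This is the standard L-shaped fundamental domain for that basis. The resulting tiling is $R$-invariant.

Its horizontal edges have union $[-\beta,p]\times\{0\}+\Lambda$, and its vertical edges have union $\{0\}\times[-\beta,p]+\Lambda$. So (M) holds, and the set of window endpoints is $\Lambda_H$. By Lemma 4, this is a selfdual three-letter substitution in the MLD class with $k=1$. Together with §5.3, this proves part 3. ∎

**Example.** Let $\lambda+\lambda^{-1}=n+2$ with $n\ge1$, and take $p=\lambda$, $q=1$. The lattice is $F$-invariant, and the construction gives the selfdual substitution

$$a\mapsto(ab)^na,\qquad b\mapsto bc,\qquad c\mapsto(ab)^nc.$$

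Its tile lengths are $\lambda-1,\ 1,\ \lambda-1$, and duality interchanges $b$ and $c$. The continued fraction has period $(1,n)$. So for odd $n\ge3$, its MLD class contains no hull-selfdual substitution on two letters. For $n=3$ the inflation factor is $(5+\sqrt{21})/2$, which does not occur at all in the classification of [BFS].

## References

[Ad] R. L. Adler, Symbolic dynamics and Markov partitions, *Bull. Amer. Math. Soc.* 35 (1998).

[BFS] V. Berthé, D. Frettlöh, V. Sirvent, Selfdual substitutions in dimension one, arXiv:1108.5053.

[BG] M. Baake, U. Grimm, *Aperiodic Order*, Vol. 1, Cambridge University Press, 2013.

[Bo] R. Bowen, *Equilibrium States and the Ergodic Theory of Anosov Diffeomorphisms*, Lecture Notes in Math. 470, Springer, 1975.

[BR] M. Baake, J. A. G. Roberts, Reversing symmetry group of GL(2,Z) and PGL(2,Z) matrices with connections to cat maps and trace maps, *J. Phys. A* 30 (1997).

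[BSJ] M. Baake, M. Schlottmann, P. D. Jarvis, Quasiperiodic tilings with tenfold symmetry and equivalence with respect to local derivability, *J. Phys. A* 24 (1991).

[Ca] J. W. S. Cassels, *An Introduction to the Geometry of Numbers*, Springer, 1959.

[EE] D. Eppstein, J. Erickson, Raising roofs, crashing cycles, and playing pool, *Discrete Comput. Geom.* 22 (1999).

[Fr] D. Frettlöh, Self-dual tilings with respect to star-duality, arXiv:0704.2528.

[HKW] E. Harriss, H. Koivusalo, J. J. Walton, When is a cut and project set substitutional?, arXiv:2512.13659.

[HP] B. Host, F. Parreau, Homomorphismes entre systèmes dynamiques définis par substitutions, *Ergodic Theory Dynam. Systems* 9 (1989).

[Pu] I. F. Putnam, A homology theory for Smale spaces, *Mem. Amer. Math. Soc.* 232 (2014).

[So] B. Solomyak, Nonperiodicity implies unique composition for self-similar translationally finite tilings, *Discrete Comput. Geom.* 20 (1998).

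[SW] A. Siemaszko, M. P. Wojtkowski, Counting Berg partitions, arXiv:1007.3984.
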